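\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\cP}{\mathbf{cP}}
\newcommand{\cX}{\mathbf{cX}}
\newcommand{\rP}{\overline{\mathbf{P}}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\gamma^{\oplus}}
\newcommand{\gm}{\gamma^{\otimes}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{One edge to bind them: a short proof that rig is control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heunen, Kaarsgaard, and Lemonnier showed that adding control to a circuit
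theory, subject to eight equations, produces exactly the circuits of its free
semisimple rig completion. Their proof builds inverse functors by induction
over Gray codes.

We prove the same theorem, for every controllable prop, without Gray codes.
Classical circuits are handled by counting: the two halves of a Boolean cube
and one edge between them generate everything. An arbitrary gate can then be
placed on any list of basis states, which lets us read a circuit off from its
semantics.

The argument also needs fewer axioms. As a by-product, two of the eight
equations follow from the other six.
\end{abstract}

\section{Introduction}

A conditional operation can be written in two ways. A circuit attaches a
\emph{control} wire to a gate $f$. A rig category forms the direct sum
$\id\oplus f$. The second notation looks more permissive, because a summand may
occupy any set of basis states, whereas control wires only select subcubes.

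The main theorem of Heunen, Kaarsgaard, and Lemonnier~\cite{hkl} says that the
two notations are equivalent. Let $\cP$ be the result of adding control to a
circuit theory $\cat P$, subject to the equations of Figure~\ref{fig:control}.
Let $\rP_2$ be the part of the free semisimple rig completion of $\cat P$ whose
objects are powers of two. Then the evident translation
\[
  A\colon \cP\longrightarrow\rP_2
\]
is an isomorphism of props.

\begin{figure}[ht]
\centering
\fbox{$\begin{array}{llr@{\;=\;}l}
\text{(a)}&\text{composition} & C^1(g\circ f) & C^1(g)\circ C^1(f)\\[.5ex]
\text{(b)}&\text{identity} & C^1(\id_n) & \id_{1+n}\\[.5ex]
\text{(c)}&\text{strength} & C^1(f+\id_m) & C^1(f)+\id_m\\[.5ex]
\text{(d)}&\text{colour change} &
   (x+\id_n)\circ C^0(f)\circ(x+\id_n) & C^1(f)\\[.5ex]
\text{(e)}&\text{complementarity} & C^0(f)\circ C^1(f) & \id_1+f\\[.5ex]
\text{(f)}&\text{commutativity} & C^0(f)\circ C^1(g) & C^1(g)\circ C^0(f)\\[.5ex]
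\text{(g)}&\text{swap} &
   C^1(x)\circ\sigma_{1,1}\circ C^1(x)\circ\sigma_{1,1}\circ C^1(x)
   & \sigma_{1,1}\\[.5ex]
\text{(h)}&\text{swap coherence} &
   (\sigma_{1,1}+\id_n)\circ C^1(C^1(f)) & C^1(C^1(f))\circ(\sigma_{1,1}+\id_n)
\end{array}$}
\caption{The control equations of~\cite{hkl}, for all $f,g\colon n\to n$.}
\label{fig:control}
\end{figure}

The proof in~\cite{hkl} is the only earlier one we know of. It orders bit
strings by a Gray code, derives a recursion for the resulting transpositions,
and uses that recursion to show that a functor from permutations to circuits is
well defined, monoidal, and compatible with control. This functor is then
extended to an inverse of $A$. The proof given here is simpler in three
respects.
\begin{enumerate}[(i)]
\item \emph{Counting replaces Gray induction.} There are at most $(2^n)!$
  classical circuits on $n$ wires, and they realise every permutation. The Gray
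  code, its translation to binary order, and its recursion all disappear. So do
  the verifications for the inverse functor, since the inverse of a bijective
  homomorphism is automatically one.
\item \emph{One commutation rule handles all other gates.} A controlled gate
  commutes with every permutation that fixes the states on which it fires. It
  can therefore be placed on any list of states, and this recovers $f$ from
  $A(f)$. The same rule, with (f), accounts for the interchange and naturality
  laws of $\oplus$ at gates of $\cat P$, which~\cite{hkl} leaves implicit.
\item \emph{Less is assumed.} Beyond the basic theory of props, the isomorphism
  rests only on Moore's presentation of the symmetric group. It needs no
  coherence theorem for rig categories. It never uses the strength
  equation~(c), which therefore turns out to be redundant.
\end{enumerate}

Several ingredients come from earlier work. The definitions, the functor $A$,
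its soundness, and the factorisation showing that it is full are
from~\cite{hkl}. So is the plan of treating permutations first, by checking
Moore's relations on controlled NOT gates. We reprove whatever we need from that
paper. The conjugation law~\eqref{eq:conj} was singled out by Delorme and
Perdrix~\cite{dp}, and is also derived in~\cite{hkl}. Feng and Li~\cite{fl}
prove a different set of rules complete for Toffoli circuits, by means of
canonical forms. Decoding a direct-sum term relative to the position it occupies
is an idea of Cl\'ement et al.~\cite{chmpv}. Blake~\cite{blake} extends it to
qudits, and also studies the commutation of gates with disjoint supports. In
those two papers a position is an interval in Gray order. Here it is an
arbitrary injection, so that symmetries merely relabel positions. Passing from
permutations to injections by checking a stabiliser is a standard device,
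familiar from FI-modules~\cite{cef}.

After fixing notation (in Section~\ref{sec:background}), we treat classical
circuits (in Section~\ref{sec:control}) and then arbitrary ones (in
Section~\ref{sec:rig}). We then remove two of the control equations (in
Section~\ref{sec:application}) and end with two questions (in
Section~\ref{sec:conclusion}).

\section{Background}\label{sec:background}

\subsection{Props and bipermutative categories}\label{sec:props}

By a \emph{prop} we mean a strict symmetric monoidal category with monoid of
objects $(\mathbb N,+,0)$. We often write $gf$ for $g\circ f$. Permutations of
$[N]=\{0,\dots,N-1\}$ form the initial prop $(\Perm,\oplus,0)$, whose symmetry
$\gp_{m,n}$ moves the first $m$ points past the last $n$.

Props can be presented by generators and relations~\cite{bcr}. Writing $\oplus$
for the monoidal product, a \emph{term} is built from generators and
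permutations by $\circ$ and $\oplus$. The morphisms of the presented prop are
the terms modulo the congruence generated by the relations and the \emph{prop
laws}. These laws say that $\circ$ and $\oplus$ are associative and unital, that
they act on permutations as in $\Perm$, and that interchange and naturality
hold. For endomorphisms $p,p'$ of $m$ and $q,q'$ of $n$, the last two read
\[
  (p\oplus q)(p'\oplus q')=pp'\oplus qq',
  \qquad
  \gp_{m,n}\,(p\oplus q)=(q\oplus p)\,\gp_{m,n}.
\]

A \emph{semisimple bipermutative category} $\cat C$ is a prop
$(\cat C,\oplus,0)$ with a second strict symmetric monoidal structure
$(\otimes,1,\gm)$ that multiplies objects. It must satisfy
$f\otimes\id_0=\id_0=\id_0\otimes f$ and the distributive law
$(f\oplus f')\otimes h=(f\otimes h)\oplus(f'\otimes h)$, as well as coherence
axioms that involve only identities and symmetries~\cite[Ch.~VI]{may}. Its
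objects $2^n$, renamed $n$, span a prop $\cat C_2$ under $\otimes$.

\subsection{Permutations}

The category $\Perm$ is semisimple bipermutative, with
$(\pi\otimes\rho)(an+b)=\pi(a)n+\rho(b)$ and $\gm_{m,n}(an+b)=bm+a$ for
$a\in[m]$ and $b\in[n]$. In every semisimple bipermutative category,
$\gm_{m,n}$ is this same permutation~\cite{may,free}. Distributivity and
naturality then give the Kronecker formula
\begin{equation}\label{eq:kron}
  f\otimes h=\gm_{n,m}\circ f^{\oplus n}\circ\gm_{m,n}\circ h^{\oplus m}
  \qquad(f\colon m\to m,\ h\colon n\to n).
\end{equation}
For the categories in the isomorphism theorem, both facts hold by construction.

Moore's theorem~\cite{moore} says that the symmetric group on $[N]$ is presented
by the transpositions $s_r=(r{-}1\;\;r)$, for $0<r<N$, with the relations
\begin{equation}\label{eq:moore}
  s_r^2=1,\qquad
  s_rs_{r+1}s_r=s_{r+1}s_rs_{r+1},\qquad
  s_rs_{r'}=s_{r'}s_r\quad\text{if }|r-r'|>1.
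\end{equation}
So a group generated by $N-1$ elements satisfying~\eqref{eq:moore} has at most
$N!$ elements.

\subsection{Cubes}

Identify the cube $Q_n=\{0,1\}^n$ with $[2^n]$ by ordinary binary notation, most
significant bit first. An \emph{edge} is an unordered pair of words that differ
in exactly one bit. A \emph{cube symmetry} permutes the coordinates and then
negates some of them. For $n=m+k$, the \emph{corner} $1^mQ_k$ consists of the
words that begin with $m$ ones.

\begin{lemma}\label{lem:cube}
Every permutation of $Q_n$ is a product of transpositions of edges. If it fixes
a corner pointwise, the edges can be chosen disjoint from that corner.
\end{lemma}
\begin{proof}
Turning ones into zeros, one at a time, leads from any word to $0^n$ and never
enters a corner from outside. So the cube is connected, and so is the complement
of a corner, unless it is empty. The edge transpositions of a connected graph
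generate all permutations of its vertices, because
$(u\;w)=(v\;w)(u\;v)(v\;w)$.
\end{proof}

\section{Controlled props}\label{sec:control}

\begin{definition}[Controlled prop~\cite{hkl}]\label{def:cprop}
A \emph{controllable prop}, or \emph{crop}, is a prop $(\cat P,+,0)$ that has
only endomorphisms, together with a chosen $x\colon1\to1$ such that
$xx=\id_1$. Its symmetry is written $\sigma$. Crop morphisms are prop morphisms
preserving $x$.

A \emph{control structure} on a crop is a pair of operations $C^0,C^1$, from
morphisms $n\to n$ to morphisms $1+n\to1+n$, satisfying
Figure~\ref{fig:control}. The \emph{controlled prop} $\cP$ is the crop with
control structure freely generated by $\cat P$.
\end{definition}

Morphisms of $\cat P$ need not be invertible, and scalars $0\to0$ are allowed.
By (a), (b), and (d), both $C^0$ and $C^1$ are functors. We write $C^{1^m}$ for
the $m$-fold iterate of $C^1$.

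\begin{lemma}\label{lem:sound}
Let $\cat C$ be a semisimple bipermutative category that has only
endomorphisms. Then $\cat C_2$ is a crop with $x=\gp_{1,1}$. It has the control
structure $C^0(f)=f\oplus\id_N$ and $C^1(f)=\id_N\oplus f$, for
$f\colon N\to N$ and $N=2^n$.
\end{lemma}
\begin{proof}
Since $\id_2\otimes f=f\oplus f$, functoriality of $\oplus$ gives (a), (b), (e),
and (f). Distributivity gives (c). Since $x\otimes\id_N=\gp_{N,N}$, naturality
gives (d). Equation (g) reads $(2\,3)(1\,2)(2\,3)(1\,2)(2\,3)=(1\,2)$. Equation
(h) says that $\id_N\oplus\gp_{N,N}\oplus\id_N$ commutes with
$\id_{3N}\oplus f$, which holds by interchange.
\end{proof}

\subsection{Relation to permutations}

Let $\cat X$ be the crop freely generated by its involution.
Lemma~\ref{lem:sound} gives a crop morphism $\alpha\colon\cX\to\Perm_2$ that
preserves control.

\begin{theorem}\label{th:perm}
The morphism $\alpha\colon\cX\to\Perm_2$ is an isomorphism.
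\end{theorem}

For the proof we attach a gate to each edge of the cube. We do so in an
arbitrary $\cP$, as the same gates serve again in Section~\ref{sec:rig}.

Every morphism of $\cat X$ is a wire permutation followed by $x$ on some wires,
and different choices act differently on $Q_n$. So $\cat X(n,n)$ is the group of
cube symmetries. We read these in $\cP$ through $\cat X\to\cat P\to\cP$.

For invertible $h$, equations (e), (a), and (f) give
\[
  (\id_1+h)\,C^1(f)\,(\id_1+h)^{-1}
  =C^0(h)\,C^1(hfh^{-1})\,C^0(h)^{-1}=C^1(hfh^{-1}).
\]
Iterating this yields the conjugation law
\begin{equation}\label{eq:conj}
  (\id_m+h)\,C^{1^m}(f)\,(\id_m+h)^{-1}=C^{1^m}(hfh^{-1}).
\end{equation}
Applying $C^{1^r}$ to (h) and using~\eqref{eq:conj}, we see that $C^{1^m}(f)$
commutes with the swap of wires $r+1$ and $r+2$ whenever $r+2\le m$. Hence
\begin{equation}\label{eq:wires}
  C^{1^m}(f)\text{ commutes with all permutations of its $m$ control wires.}
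\end{equation}

Every edge of $Q_n$ is the image of the edge $1^{n-1}Q_1$ under some cube
symmetry $h$. Define the \emph{edge gate}
\[
  t_e=h\,C^{1^{n-1}}(x)\,h^{-1}\qquad\text{where }e=h(1^{n-1}Q_1).
\]
This involution does not depend on the choice of $h$. Indeed, the cube
symmetries preserving $1^{n-1}Q_1$ are generated by the permutations of the
first $n-1$ wires and by $\id_{n-1}+x$. These commute with $C^{1^{n-1}}(x)$,
by~\eqref{eq:wires} and~\eqref{eq:conj} respectively.

\begin{lemma}\label{lem:edge}
Let $e,e'$ be edges of $Q_n$.
\begin{enumerate}[(i)]
\item $ht_eh^{-1}=t_{h(e)}$ for every cube symmetry $h$. Also
  $C^b(t_e)=t_{be}$, where $be$ is $e$ with the bit $b$ prefixed to both ends.
\item If $e$ is disjoint from $1^mQ_k$, then $t_e$ commutes with $C^{1^m}(f)$
  for every $f\colon k\to k$ in $\cP$.
\item If $e$ and $e'$ are disjoint, then $t_et_{e'}=t_{e'}t_e$. If they share
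  one vertex, then $t_et_{e'}t_e=t_{e'}t_et_{e'}$.
\item $\sigma_{1,1}$ is a product of edge gates.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim holds by definition. The second follows
from~\eqref{eq:conj} for $b=1$, and then from (d) and the first claim for $b=0$.

(ii) The end of $e$ with more ones has a zero among its first $m$ bits, and the
other end has a zero in the same position. By~\eqref{eq:wires} and (i), we may
assume that this is the first position. Then $t_e$ has the form $C^0(-)$ and
$C^{1^m}(f)$ has the form $C^1(-)$, so (f) applies.

(iv) Put $c=C^1(x)=t_{\{10,11\}}$ and
$d=\sigma_{1,1}c\,\sigma_{1,1}=t_{\{01,11\}}$. Equation (g) says that
$cdc=\sigma_{1,1}$.

(iii) By (i), we may move both edges by a cube symmetry. If they are disjoint,
move $e'$ to $1^{n-1}Q_1$ and use (ii). Otherwise move the common vertex to
$1^n$ and the two directions to the last two coordinates. The gates become
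$C^{1^{n-2}}(c)$ and $C^{1^{n-2}}(d)$. Conjugating $cdc=\sigma_{1,1}$ by
$\sigma_{1,1}$ gives $dcd=\sigma_{1,1}$, so $cdc=dcd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perm}]
Let $T_n\subseteq\cX(n,n)$ be the group generated by the edge gates. By
Lemma~\ref{lem:edge}(i), this family of groups is closed under $C^0$, $C^1$, and
conjugation by cube symmetries. So it is closed under $f\mapsto\id_1+f$ by (e),
under the conjugate operation $f\mapsto f+\id_1$, and hence under $+$. It
contains $x$ and $\sigma_{1,1}$, so $T_n=\cX(n,n)$.

The permutation $\alpha(t_e)$ is the transposition of $e$, so $\alpha$ is
surjective by Lemma~\ref{lem:cube}. It remains to show that $|T_n|\le(2^n)!$.
This is clear for $n\le1$. Assume it for some $n\ge1$, so that $\alpha$
identifies $T_n$ with the symmetric group on $N=2^n$ points. Put $v=1^n$, the
last of these points, and consider the following $2N-1$ elements of $T_{n+1}$:
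\begin{equation}\label{eq:list}
  C^0(s_1),\ \dots,\ C^0(s_{N-1}),\quad t_{\{0v,1v\}},\quad
  C^1(s_{N-1}),\ \dots,\ C^1(s_1).
\end{equation}

\emph{They generate $T_{n+1}$.} The group they generate contains $C^0(T_n)$ and
$C^1(T_n)$, and so the gates of all edges within $0Q_n$ or $1Q_n$. By (e) it
contains $\id_1+h$ for each cube symmetry $h$. Conjugating $t_{\{0v,1v\}}$ by
these gives the gates of all remaining edges.

\emph{They satisfy~\eqref{eq:moore}.} Within either half of the list this is
functoriality of $C^b$, and between the halves it is (f). The relations
involving the middle element follow from Lemma~\ref{lem:edge}(i) and (iii).
Indeed, $s_{N-1}$ is the gate of an edge containing $v$. Every other $s_r$ fixes
the corner $\{v\}$, so by Lemma~\ref{lem:cube} it is a product of gates of edges
avoiding $v$.

Hence $|T_{n+1}|\le(2N)!$ by Moore's theorem.
\end{proof}

\section{Rigged crops thanks to placement}\label{sec:rig}

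\subsection{Rigged crops}

Fix a crop $\cat P$ with generators $G$ and relations $R$. For each
$g\colon k\to k$ in $G$ take a symbol $\widetilde g\colon2^k\to2^k$. From now
on, terms are built from these symbols and permutations by $\circ$ and $\oplus$,
and $\otimes$ is the abbreviation~\eqref{eq:kron}. Every expression $f$ for a
morphism of $\cP$ translates to a term $\widetilde f$:
\begin{align*}
  \widetilde{\id_k}&=\id_{2^k}, &
  \widetilde{f\circ h}&=\widetilde f\circ\widetilde h, &
  \widetilde{C^0(f)}&=\widetilde f\oplus\id,\\
  \widetilde{\sigma_{k,l}}&=\gm_{2^k,2^l}, &
  \widetilde{f+h}&=\widetilde f\otimes\widetilde h, &
  \widetilde{C^1(f)}&=\id\oplus\widetilde f.
\end{align*}

\begin{definition}[Rigged crop~\cite{hkl}]
The \emph{rigged crop} $(\rP,\oplus,0)$ is the prop presented by the symbols
$\widetilde g$ and the relations
\begin{equation}\label{eq:rel}
  (\widetilde g_1\otimes\id)(\id\otimes\widetilde g_2)
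   =(\id\otimes\widetilde g_2)(\widetilde g_1\otimes\id),
  \qquad
  \widetilde f=\widetilde h,
  \qquad
  \widetilde x=\gp_{1,1},
\end{equation}
for all $g_1,g_2\in G$ and all relations $f=h$ in $R$.
\end{definition}

The next proposition makes sense of the statement of the main theorem. It is
also in~\cite{hkl}, and we include a proof to be self-contained.

\begin{proposition}\label{prop:rig}
The category $\rP$ is semisimple bipermutative, and $f\mapsto\widetilde f$ is a
crop morphism $\cat P\to\rP_2$. It is free in the following sense. Let $\cat C$
be semisimple bipermutative, and let $F\colon\cat P\to(\cat C,\otimes,1)$ be
strict symmetric monoidal with $F(x)=\gp_{1,1}$. Then $F$ extends to a unique
functor $\rP\to\cat C$ that strictly preserves both symmetric monoidal
structures.
\end{proposition}
\begin{proof}
Arrange $mn$ wires in an array, with wire $an+b$ in row $a$ and column $b$.
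By~\eqref{eq:kron}, $f\otimes h=(f\otimes\id_n)(\id_m\otimes h)$, where one
factor applies $f$ to every column and the other applies $h$ to every row.
Cutting the array between two rows gives the distributive law.

Call $(f,h)$ \emph{good} if the two factors commute. Conjugation by $\gm$
transposes the array, so this condition is symmetric in $f$ and $h$. For fixed
$h$, the class of $f$ with $(f,h)$ good contains the permutations, which merely
reorder the rows. It is closed under $\circ$, and under $\oplus$ by
distributivity. So it contains every morphism once it contains the generators.
By~\eqref{eq:rel} this is the case when $h$ is a generator, and then by symmetry
for every $h$.

Thus $\otimes$ is a bifunctor and $\gm$ is natural. Both bracketings of a triple
product apply the factors, in the same order, along the three directions of a
three-dimensional array, so $\otimes$ is associative. The laws for $\id_0$ and
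$\id_1$ are immediate from~\eqref{eq:kron}. The remaining axioms are equations
between permutations and hold in $\Perm$. The last two kinds of relation
in~\eqref{eq:rel} make $f\mapsto\widetilde f$ a crop morphism.

Finally, \eqref{eq:kron} holds in $\cat C$. So the interpretation of terms given
by $\widetilde g\mapsto F(g)$ preserves $\otimes$ and sends $\widetilde f$ to
$F(f)$. It therefore respects~\eqref{eq:rel}, and it is the only possible
extension.
\end{proof}

By Lemma~\ref{lem:sound}, the crop morphism $\cat P\to\rP_2$ extends to a crop
morphism that preserves control:
\[
  A\colon\cP\to\rP_2,\qquad A(f)=\widetilde f.
\]

\subsection{Placing gates}

By Theorem~\ref{th:perm}, we have a crop morphism $\Perm_2\cong\cX\to\cP$ that
preserves control and sends the transposition of an edge $e$ to $t_e$. Through
it we regard every permutation of $Q_n$ as a morphism $n\to n$ of $\cP$. (We do
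not need this map to be injective.)

Let $f\colon k\to k$ be in $\cP$ and let $i\colon Q_k\to Q_n$ be any injection.
Choose a permutation $\pi$ of $Q_n$ with $\pi(1^{n-k}u)=i(u)$ for all $u$, and
define \emph{$f$ placed at $i$} to be
\[
  f_i=\pi\,C^{1^{n-k}}(f)\,\pi^{-1}.
\]

\begin{lemma}\label{lem:place}
The morphism $f_i$ does not depend on the choice of $\pi$. Moreover:
\begin{enumerate}[(i)]
\item $f_{\id}=f$, and $f\mapsto f_i$ preserves composition and identities;
\item $\pi f_i\,\pi^{-1}=f_{\pi i}$ for every permutation $\pi$ of $Q_n$;
\item $C^b(f)_i=f_{i_b}$ for $i\colon Q_{1+k}\to Q_n$, where $i_b(u)=i(bu)$;
\item $f_i$ and $h_j$ commute if $i$ and $j$ have disjoint images.
\end{enumerate}
\end{lemma}
\begin{proof}
Two choices of $\pi$ differ by a permutation that fixes $1^{n-k}Q_k$ pointwise.
This permutation commutes with $C^{1^{n-k}}(f)$, by Lemmas~\ref{lem:cube}
and~\ref{lem:edge}(ii). So $f_i$ is well defined, and (i) and (ii) are
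immediate.

For (iii), let $\pi$ be a choice for $i$. It is also a choice for $i_1$, which
settles $b=1$. The permutation $\pi\circ C^{1^{n-k-1}}(x+\id_k)$ is a choice for
$i_0$, which settles $b=0$ by (d).

In (iv), the domains $Q_k$ and $Q_l$ of $i$ and $j$ must have $k,l<n$. By (ii)
we may move both injections by one permutation, and so assume that
$i(u)=01^{n-k-1}u$ and $j(u)=1^{n-l}u$. Then
$f_i=C^0(C^{1^{n-k-1}}(f))$ by (d), and $h_j=C^1(C^{1^{n-l-1}}(h))$. These
commute by (f).
\end{proof}

If $\rho$ is a permutation of $Q_k$, then $\rho_i$ can be computed in $\Perm_2$.
It is the permutation of $Q_n$ that sends each $i(u)$ to $i(\rho(u))$ and fixes
all other points. We use this description to define $\rho_i$ for a permutation
$\rho$ of any $[N]$ and any injection $i\colon[N]\to Q_n$.

\subsection{Rig is control}

We can now place whole terms. For a term $p\colon N\to N$ and an injection
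$i\colon[N]\to Q_n$, define the \emph{value} $\val p_i\in\cP(n,n)$ by
\[
  \val{\widetilde g}_i=g_i,\qquad
  \val\rho_i=\rho_i,\qquad
  \val{p\circ q}_i=\val p_i\,\val q_i,\qquad
  \val{p\oplus q}_{[i,j]}=\val p_i\,\val q_j.
\]
Here $[i,j]$ is the injection that restricts to $i$ on the first summand and to
$j$ on the second. Write $p\sim q$ if $\val p_i=\val q_i$ for all $n$ and $i$.
By the last two clauses, $\sim$ is a congruence for $\circ$ and $\oplus$.

\begin{lemma}\label{lem:laws}
The congruence $\sim$ contains the prop laws.
\end{lemma}
\begin{proof}
Induction on $p$, starting from Lemma~\ref{lem:place}(ii), gives
\begin{equation}\label{eq:equiv}
  \pi\,\val p_i\,\pi^{-1}=\val p_{\pi i}
\end{equation}
for all permutations $\pi$ of $Q_n$. Next, $\val p_i$ and $\val q_j$ commute
whenever $i$ and $j$ have disjoint images. By the recursive definition, it
suffices to check this when each of $p,q$ is a generator or a permutation. For
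two generators it is Lemma~\ref{lem:place}(iv). If, say, $p$ is a permutation
$\rho$, then $\rho_i\circ j=j$ and~\eqref{eq:equiv} applies.

This commutation is the interchange law. For naturality of $\gamma=\gp$, note
that the permutation $\val\gamma_{[j,i]}$ carries the injection $[j,i]$ to
$[j,i]\circ\gamma=[i,j]$. So by~\eqref{eq:equiv},
\[
  \val\gamma_{[j,i]}\,\val{p\oplus q}_{[j,i]}\,\val\gamma_{[j,i]}^{-1}
  =\val p_i\,\val q_j=\val q_j\,\val p_i=\val{q\oplus p}_{[j,i]}.
\]
Associativity, the unit laws, and the laws for permutations are immediate from
the definition.
\end{proof}

\begin{lemma}\label{lem:read}
We have $\val{\widetilde f}_i=f_i$ for every expression $f\colon k\to k$ of
$\cP$ and every injection $i\colon Q_k\to Q_n$.
\end{lemma}
\begin{proof}
Say that a term $p$ \emph{represents} $f$ if $\val p_i=f_i$ for all $i$. By
definition, $\widetilde g$ represents $g$, and each permutation of a cube
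represents itself. The latter covers identities and the symmetries $\sigma$.

Suppose that $p$ and $q$ represent $f\colon k\to k$ and $h\colon l\to l$. By
Lemma~\ref{lem:place}(i), $pq$ represents $fh$ when $k=l$. In the same case,
Lemma~\ref{lem:place}(iii) shows that
\[
  p\oplus q\quad\text{represents}\quad C^0(f)\,C^1(h).
\]
Taking $p$ or $q$ to be an identity covers both controls. Taking $p=q$ shows,
by (e), that $q\oplus q$ represents $\id_1+h$. For arbitrary $k$ and $l$, it
follows that $q^{\oplus2^k}$ represents $\id_k+h$ and that $p^{\oplus2^l}$
represents $\id_l+f$. So by~\eqref{eq:kron}, $p\otimes q$ represents
$\sigma_{l,k}(\id_l+f)\sigma_{k,l}(\id_k+h)=f+h$.
\end{proof}

\begin{theorem}[Heunen, Kaarsgaard, and Lemonnier]\label{th:main}
For every crop $\cat P$, the morphism $A\colon\cP\to\rP_2$ is an isomorphism of
props that preserves the NOT gate and both controls.
\end{theorem}
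\begin{proof}
\emph{$A$ is faithful.} By Lemma~\ref{lem:read}, the two sides of each relation
in~\eqref{eq:rel} represent the same morphism of $\cP$, namely $g_1+g_2$, $f$,
and $x$ respectively. Together with Lemma~\ref{lem:laws}, this shows that terms
which are equal in $\rP$ have equal values. So if $A(f)=A(h)$, then
\[
  f=\val{\widetilde f}_{\id}=\val{\widetilde h}_{\id}=h.
\]

\emph{$A$ is full.} By interchange and naturality, every morphism $2^n\to2^n$ of
$\rP$ is a composite of permutations and morphisms
$\id_{2^n-2^k}\oplus\widetilde g=A(C^{1^{n-k}}(g))$. By Lemma~\ref{lem:cube},
every permutation is a product of edge transpositions, and the transposition of
$e$ is $A(t_e)$.
\end{proof}

\section{Application: six equations suffice}\label{sec:application}

It is asked in~\cite{hkl} whether the eight control equations form a minimal
set. The proof above shows that they do not.

\begin{corollary}
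Omitting \textup{(b)} and \textup{(c)} from Definition~\ref{def:cprop} does not
change $\cP$.
\end{corollary}
\begin{proof}
The morphism $C^1(\id_n)$ is idempotent by (a) and has a left inverse by (e), so
it is the identity. This is (b).

No calculation in $\cX$ or $\cP$ above used (c). Hence $A$ is still faithful if
controlled props are defined without it. By Lemma~\ref{lem:sound}, the two sides
of (c) have the same image under $A$, so they are equal.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two facts about the cube drive the proof: its halves can be joined by a single
edge, and the complement of a corner is connected. We leave two questions open.
\begin{itemize}
\item Are the six remaining equations independent?
\item Both facts have analogues for words over $d$ letters. Which replacements
  for (d) and (g) give the shortest version of this argument for qudits?
\end{itemize}

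\end{document}
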